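\documentclass[leqno,10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\lip}{Lip}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Optimal order for equations with Caputo's derivative]{The optimal order of time discretization for Hamilton-Jacobi and accretive equations with Caputo's derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
An evolution equation with Caputo's derivative of order $\alpha\in(0,1)$ and an arbitrary $m$-accretive operator in a Banach space is studied.
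The L1 scheme is shown to converge with order $1-\alpha/2$, with no smoothness assumption on the operator.
This order is also shown to be a barrier for every method built from linear combinations of values of the operator, whatever its formal order and its mesh.
The barrier is already present for Hamilton-Jacobi equations in one space dimension.
Convergence rates for viscosity solutions of fully nonlinear equations and for a finite difference scheme are derived.
\end{abstract}

\maketitle

\section{Introduction}
Let $X$ be a real Banach space and fix $\alpha\in(0,1)$.
We study the discretization in time of the problem
\begin{equation}\label{e:main}
\partial_t^\alpha u+Au\ni0\quad\text{in $(0,\infty)$},\qquad u(0)=u_0.
\end{equation}
Here $A$ is a nonlinear, possibly multivalued operator in $X$, and
$$
(\partial_t^\alpha v)(t)=\frac1{\Gamma(1-\alpha)}\int_0^t\frac{v'(s)}{(t-s)^\alpha}\,ds
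$$
is Caputo's derivative. Our standing assumptions are those of nonlinear semigroup theory:
\begin{itemize}
\item[(A1)] $A$ is $m$-accretive, that is, $J_\lambda:=(I+\lambda A)^{-1}$ is a nonexpansive map defined on all of $X$ for every $\lambda>0$;
\item[(A2)] there is $M>0$ such that $\|u_0-J_\lambda u_0\|\le\lambda M$ for every $\lambda>0$.
\end{itemize}
Condition (A2) holds if $Au_0$ contains an element of norm at most $M$.
The framework covers Hamilton-Jacobi equations and degenerate fully nonlinear equations in $C(\T^d)$ (Section \ref{s:hj}).
It also covers porous medium equations and scalar conservation laws in $L^1$, and gradient flows of convex functionals in Hilbert spaces; see \cite{B}.

Our aim is to determine the order at which \eqref{e:main} can be approximated under (A1) and (A2) alone.
The answer is $1-\alpha/2$.
It is attained by the simplest scheme in use, and no scheme of higher formal order improves on it.

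For $\alpha=1$, Crandall and Liggett \cite{CL} proved that $N$ steps of the implicit Euler scheme give an error $O(N^{-1/2})$.
Proofs that compare two independent time variables are due to Kobayashi \cite{Ko} and to Crandall and Evans \cite{CE}.
The corresponding estimate for finite difference schemes for Hamilton-Jacobi equations is due to Crandall and Lions \cite{CLi}.

For $\alpha<1$, the solvability of \eqref{e:main} is part of the theory of nonlinear Volterra equations developed by Crandall and Nohel \cite{CN} and Gripenberg \cite{Gr}.
Convergence under approximation of the memory kernel was studied in \cite{CGL}, and \cite{WWZ} reviews applications to degenerate diffusion.
Viscosity solutions of Hamilton-Jacobi equations with Caputo's derivative were introduced by Giga and Namba \cite{GN}, and Namba \cite{Na} treated second order equations.

The counterpart of the Euler scheme is the \emph{L1 scheme}; see \cite{LX}.
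Given a mesh $0=t_0<t_1<\dots<t_N=T$, it determines $U_1,\dots,U_N$ from $U_0=u_0$ by
\begin{equation}\label{e:l1}
(\partial_t^\alpha\widehat U)(t_n)+AU_n\ni0\qquad(1\le n\le N),
\end{equation}
where $\widehat U$ is the piecewise linear interpolant of the $U_n$.
For linear parabolic equations its error is well understood.
The order is $1$ at positive times on uniform meshes \cite{JLZ}, and $2-\alpha$ on suitably graded meshes \cite{SOG,Kp}.
These results rest on linearity or on bounds for $u''$, neither of which is available for \eqref{e:main}.

Much less is known for nonsmooth problems.
Giga, Liu and Mitake \cite{GLM} proved that \eqref{e:l1} converges to the viscosity solution of a fully nonlinear equation.
Camilli and Duisembay \cite{CD} proved convergence of a finite difference version for Hamilton-Jacobi equations.
Neither result comes with a rate.
For gradient flows in Hilbert spaces and a related scheme, Li and Liu \cite{LL} obtained a rate, and Li and Salgado \cite{LS} improved it to order $\alpha/2$ for general convex energies and data of finite energy.
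Their arguments use the inner product and the energy.
To our knowledge, the order that replaces $1/2$ in the Crandall-Liggett theorem has not been identified, either for \eqref{e:main} or for Hamilton-Jacobi equations.

Since many schemes of higher formal order exist, we ask the question for all of them at once.
An \emph{$N$-stage method} is a choice of real numbers $a_{nj}$ and $b_j$.
It computes an approximation $U^*$ of $u(T)$ by
\begin{equation}\label{e:method}
U_n=u_0-\sum_{j=1}^Na_{nj}W_j,\quad W_n\in AU_n\quad(1\le n\le N),\qquad U^*=u_0-\sum_{j=1}^Nb_jW_j.
\end{equation}
The L1 scheme on any mesh has this form.
So do convolution quadratures \cite{Lu}, product integration rules, predictor-corrector schemes and collocation methods.

Let us describe the proofs.
The upper bound uses the idea behind the comparison principle of \cite{GN}.
There Caputo's derivative is written as an integral of differences $v(t)-v(t-z)$ against a positive kernel, plus a positive multiple of $v(t)-v(0)$.
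At a maximum point the integral has a sign, and the remaining term yields the contradiction.
We use the same representation for the exact and the discrete solution, at two different times $t$ and $t_n$.

We then have to decide which past values to compare.
In the recent past we shift both times by the same amount.
Linear interpolation preserves means, so the mesh enters only through a variance, which has size $\tau^{2-\alpha}$ for steps of size $\tau$.
Its square root is the error.
In the remote past we compare the two solutions at equal times, which avoids a loss from the singularity of $u$ at $t=0$.
Pairing the jumps of two nonlocal operators is a known device \cite{JK,GMS}, and time variables are doubled for Caputo's derivative in \cite{LTY,MS}.

The lower bound follows the adversary principle of information-based complexity; see \cite{Ka} for ordinary differential equations.
For the equation $\partial_t^\alpha u=x$, an $N$-stage method sees only $N$ values of $u_x$.
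We perturb the Hamiltonian away from these values, so that the method does not notice.
The work lies in showing that the exact solution does move by $cN^{-(1-\alpha/2)}$.
This is done with an explicit subsolution.

The two bounds combine as follows.

\begin{theorem}\label{t:summary}
There are constants $c,C>0$, depending only on $\alpha$, with the following properties for all $T>0$ and $N\ge1$.
\begin{itemize}
\item[(i)] Assume (A1) and (A2). The L1 scheme on the uniform mesh satisfies
$$
\|u(T)-U_N\|\le CMT^\alpha N^{-(1-\alpha/2)}.
$$
On the mesh $t_n=T(n/N)^r$ with $r=\max\{1,\frac{2-\alpha}{2\alpha}\}$, the same bound holds for $\|u(t_n)-U_n\|$ at every node.
\item[(ii)] For every $N$-stage method there is a Hamilton-Jacobi operator $A$ on $C(\T^1)$ such that (A1) and (A2) hold with $u_0=0$ and $M=1$, and \eqref{e:method} has a solution with
$$
\|u(T)-U^*\|\ge cT^\alpha N^{-(1-\alpha/2)}.
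$$
\end{itemize}
\end{theorem}

Part (ii) also holds for $\alpha=1$.
Thus no Runge-Kutta or multistep method improves the order in the Crandall-Liggett theorem.
It is a statement about the whole class (A1)-(A2), and the Hamiltonian depends on the method.
We do not decide whether a higher order is possible in subclasses, such as monotone operators in Hilbert spaces or convex Hamiltonians.

Section \ref{s:def} defines solutions and records the monotonicity of the scheme.
The error estimate is proved in Section \ref{s:error}, and Section \ref{s:exist} deduces existence from it.
Section \ref{s:hj} treats viscosity solutions and discretization in space.
Section \ref{s:barrier} contains the lower bound.

\section{Solutions and the discrete scheme}\label{s:def}
Unless stated otherwise, $C$ denotes a positive constant depending only on $\alpha$.

\subsection{Preliminaries}
For $z>0$ and $t\in\R$ we put
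$$
k(z)=\frac{\alpha z^{-1-\alpha}}{\Gamma(1-\alpha)},\quad
\bar k(z)=\int_z^\infty k=\frac{z^{-\alpha}}{\Gamma(1-\alpha)},\quad
g(z)=\frac{z^{\alpha-1}}{\Gamma(\alpha)},\quad
L(t)=\frac{t_+^\alpha}{\Gamma(1+\alpha)}.
$$
Convolution on $(0,\infty)$ is denoted by $*$.
We have $\bar k*g=1$ and $L=g*1$.
Moreover, $L(t)\le2t^\alpha$ and $L'(t)=g(t)\le2t^{\alpha-1}$ for $t>0$.

A function $v$ given for $t\ge0$ is always extended by $v(0)$ to negative times. We set
\begin{equation}\label{e:K}
\begin{aligned}
K[v](t)&:=\int_0^\infty\big(v(t)-v(t-z)\big)k(z)\,dz\\
&=\bar k(t)\big(v(t)-v(0)\big)+\int_0^t\big(v(t)-v(t-z)\big)k(z)\,dz.
\end{aligned}
\end{equation}
This is the operator $K_0$ of \cite{GN}.

\begin{proposition}[Marchaud's formula]\label{p:marchaud}
Let $v:\R\to X$ be locally integrable, constant on $(-\infty,0]$ and locally Lipschitz continuous in $(0,\infty)$.
Then $K[v]$ is continuous in $(0,\infty)$ and equals $\frac{d}{dt}\big(\bar k*(v-v(0))\big)$.
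\end{proposition}

\begin{proof}
For $\delta>0$, the derivative of $\min\{\bar k,\bar k(\delta)\}*(v-v(0))$ is the continuous function $\int_\delta^\infty(v(t)-v(t-z))k(z)\,dz$.
As $\delta\to0$, both functions converge locally uniformly in $(0,\infty)$.
\end{proof}

In particular, $K[v]=\partial_t^\alpha v$ for piecewise linear $v$.
Also $K[g*f]=f$ whenever $f$ is continuous and $g*f$ is locally Lipschitz continuous in $(0,\infty)$.
Finally, $K[L]=1$ and
\begin{equation}\label{e:power}
K[t_+^\gamma]=\frac{\Gamma(1+\gamma)}{\Gamma(1+\gamma-\alpha)}\,t^{\gamma-\alpha}\qquad(\gamma>\alpha-1),
\end{equation}
where $t_+^\gamma$ means $0$ for $t\le0$, also when $\gamma\le0$.

We use accretivity through Kato's lemma \cite{Kt}.
If $w_i\in Av_i$ for $i=1,2$, then there is $\xi\in X^*$ with
\begin{equation}\label{e:kato}
\|\xi\|\le1,\qquad\langle\xi,v_1-v_2\rangle=\|v_1-v_2\|,\qquad\langle\xi,w_1-w_2\rangle\ge0.
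\end{equation}

\subsection{Definition of solutions}
\begin{definition}[Solutions]\label{d:sol}
Assume (A1) and (A2).
A function $u:[0,\infty)\to X$ with $u(0)=u_0$ is a \emph{solution} of \eqref{e:main} if
\begin{equation}\label{e:modulus}
\|u(t)-u(s)\|\le M\big(L(t)-L(s)\big)\qquad(0\le s\le t)
\end{equation}
and $-K[u](t)\in Au(t)$ for every $t>0$.
\end{definition}

By \eqref{e:modulus}, the integral $K[u](t)$ converges absolutely and $\|K[u](t)\|\le M$.
Theorem \ref{t:exist} shows that there is exactly one solution.
It is the limit of the Yosida approximations, as in \cite{Gr}.

\subsection{Properties of the scheme}
Write $\tau_n=t_n-t_{n-1}$.
Let $\phi_j\ge0$ be the piecewise linear function with $\phi_j(t_i)=\delta_{ij}$, extended to negative times as above.
Then
$$
K[\widehat U](t_n)=\sum_{j<n}w_{nj}(U_n-U_j),\qquad w_{nj}:=\int_0^\infty\phi_j(t_n-z)k(z)\,dz\ge0.
$$
With $d_n=\sum_{j<n}w_{nj}\in(0,\infty)$ and $\pi_{nj}=w_{nj}/d_n$, the scheme \eqref{e:l1} reads
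\begin{equation}\label{e:resolvent}
U_n=J_{1/d_n}\Big(\sum_{j<n}\pi_{nj}U_j\Big),\qquad\pi_{nj}\ge0,\quad\sum_{j<n}\pi_{nj}=1.
\end{equation}
Hence it has a unique solution, and each $U_n$ is a nonexpansive function of $u_0$.
Induction on $n$ shows that it has the form \eqref{e:method}, with a lower triangular matrix.

\begin{proposition}[A priori bound]\label{p:bound}
Under (A1) and (A2), $\|\widehat U(t)-u_0\|\le ML(t)$ for $0\le t\le T$.
\end{proposition}

\begin{proof}
By \eqref{e:resolvent} and (A2),
$$
\|U_n-u_0\|\le\sum_{j<n}\pi_{nj}\|U_j-u_0\|+M/d_n.
$$
Since $L$ is concave on $[0,\infty)$, its interpolant satisfies $\widehat L\le L$, with equality at the nodes.
Therefore $K[\widehat L](t_n)\ge K[L](t_n)=1$, that is,
$$
L(t_n)\ge\sum_{j<n}\pi_{nj}L(t_j)+1/d_n.
$$
Induction gives the bound at the nodes.
Between the nodes we get $\|\widehat U-u_0\|\le M\widehat L\le ML$.
\end{proof}

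\section{Error estimate}\label{s:error}

\begin{theorem}[Error estimate]\label{t:error}
Assume (A1) and (A2), and let $u$ be a solution of \eqref{e:main}.
Suppose that, for some $r\ge1$ and $\tau>0$,
\begin{equation}\label{e:mesh}
\tau_n\le\tau^{1/r}t_n^{1-1/r}\qquad(1\le n\le N).
\end{equation}
Then
\begin{equation}\label{e:error}
\|u(t_n)-U_n\|\le CMt_n^\alpha\Big(\frac\tau{t_n}\Big)^{\beta}\quad(1\le n\le N),\qquad\beta:=\frac{2-\alpha}{2r},
\end{equation}
where $C$ depends only on $\alpha$.
\end{theorem}

For $r=1$, condition \eqref{e:mesh} only says that all steps are at most $\tau$.
No relation between consecutive steps is required.

Replacing $u(t)$ by $u(\tau t)/(M\tau^\alpha)$ and $A$ by $M^{-1}A(M\tau^\alpha\,\cdot)$, we may assume that $M=\tau=1$.
Note that $0<\beta\le1-\alpha/2$.
Let $B\ge81$ be a constant to be chosen later; the constants $C$ below do not depend on it.
Put
$$
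m(y)=y^{\alpha+\beta-2},\qquad\Psi(y)=By_+^{\alpha-\beta},
$$
and define, for $y>0$ and $0\le j\le N$,
$$
\Phi(y,j)=\|u(y)-U_j\|-m(y)(y-t_j)^2-\Psi(y).
$$
The exponent of $m$ lies in $(-2,0)$.
Estimate \eqref{e:error} follows from $\Phi\le0$ on taking $y=t_j$.
We prepare two lemmas under the contrary assumption
\begin{equation}\label{e:contra}
\theta:=\sup\Phi>0.
\end{equation}

\begin{lemma}[Location of the maximum]\label{l:max}
Assume \eqref{e:contra}. Then $\theta$ is attained at a point $(t,n)$ with $n\ge1$.
With $s:=t_n$ and $\e:=t^{-\beta}$ we have
\begin{equation}\label{e:close}
|t-s|\le t/4,\qquad|t-s|\le5\e t.
\end{equation}
\end{lemma}

\begin{proof}
Let $\Phi(y,j)>0$ and $\rho=|y-t_j|/y$.
By \eqref{e:modulus} and Proposition \ref{p:bound}, $\|u(y)-U_j\|\le2y^\alpha+2t_j^\alpha$.
Dividing by $y^\alpha$ gives
$$
2\sqrt B\,\rho\le\rho^2y^\beta+By^{-\beta}<2+2(1+\rho)^\alpha\le4+2\rho.
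$$
Since $B\ge81$, it follows that $\rho\le1/4$ and $By^{-\beta}\le5$.
Thus $j\ge1$, and $y$ lies in a fixed compact subset of $(0,\infty)$.
So $\theta$ is attained at some $(t,n)$ with $n\ge1$, $|t-s|\le t/4$ and $B\e\le5$.

Let $P(y)=m(y)(y-s)^2+\Psi(y)$.
By maximality and \eqref{e:modulus}, $P(y)-P(t)\ge-|L(y)-L(t)|$ for all $y>0$.
Hence $|P'(t)|\le2t^{\alpha-1}$.
On the other hand,
$$
P'(t)=2m(t)(t-s)+m'(t)(t-s)^2+\Psi'(t),
$$
where $|m'(t)|(t-s)^2\le\frac12m(t)|t-s|$ and $|\Psi'(t)|\le B\e t^{\alpha-1}\le5t^{\alpha-1}$.
Therefore $\frac32m(t)|t-s|\le7t^{\alpha-1}$, which implies the second bound in \eqref{e:close}.
\end{proof}

The next lemma transfers the inequality $\Phi\le\theta$ to the interpolant.
For $y\in[t_{j-1},t_j]$ let $S(y)=(y-t_{j-1})(t_j-y)$.

\begin{lemma}[Past values]\label{l:past}
Assume \eqref{e:contra}. For $y'>0$ and $y\in(0,t_N]$,
\begin{align}
\|u(y')-\widehat U(y)\|&\le\theta+\Psi(y')+m(y')\big((y'-y)^2+S(y)\big),\label{e:past1}\\
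\|u(y)-\widehat U(y)\|&\le\theta+\Psi(y)+8y^{\alpha-\beta}.\label{e:past2}
\end{align}
\end{lemma}

\begin{proof}
Write $y=\lambda t_{j-1}+(1-\lambda)t_j$ with $\lambda\in[0,1]$. Then
$$
\lambda(y'-t_{j-1})^2+(1-\lambda)(y'-t_j)^2=(y'-y)^2+S(y).
$$
So \eqref{e:past1} follows from $\Phi(y',j-1)\le\theta$, $\Phi(y',j)\le\theta$ and the convexity of the norm.

If $y^{1/r}\le2$, then $y^\beta\le2$, and the left-hand side of \eqref{e:past2} is at most $2L(y)\le8y^{\alpha-\beta}$.
If $y^{1/r}>2$, then \eqref{e:mesh} gives $\tau_j\le t_j/2$.
Hence $t_j\le2y$ and $S(y)\le\tau_j^2/4\le y^{2-2/r}$.
Since $y>1$ and $\beta\le1/r$, we get $m(y)S(y)\le y^{\alpha-\beta}$.
Now use \eqref{e:past1} with $y'=y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:error}]
Assume \eqref{e:contra} and take $t,n,s,\e$ from Lemma \ref{l:max}. Put $b=t/2$ and
$$
a:=\|u(t)-U_n\|=\theta+m(t)(t-s)^2+\Psi(t).
$$
We have $-K[u](t)\in Au(t)$ and $-K[\widehat U](s)\in AU_n$.
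By \eqref{e:kato} there is $\xi\in X^*$ such that $\|\xi\|\le1$, $\langle\xi,u(t)-U_n\rangle=a$ and
\begin{equation}\label{e:sign}
\big\langle\xi,K[u](t)-K[\widehat U](s)\big\rangle\le0.
\end{equation}

\textbf{Step 1: splitting the memory.}
If $v(0)=u_0$ and $t'>b$, then
\begin{align*}
K[v](t')={}&\int_0^b\big(v(t')-v(t'-z)\big)k(z)\,dz+\bar k(b)\big(v(t')-u_0\big)\\
&-\int_0^{t'-b}\big(v(y)-u_0\big)k(t'-y)\,dy.
\end{align*}
We apply this to $u$ at $t$ and to $\widehat U$ at $s\ge3t/4$. Subtracting,
\begin{align*}
K[u](t)-K[\widehat U](s)={}&\int_0^b\Big[\big(u(t)-U_n\big)-\big(u(t-z)-\widehat U(s-z)\big)\Big]k(z)\,dz\\
&+\bar k(b)\big(u(t)-U_n\big)-\int_0^b\big(u(y)-\widehat U(y)\big)k(t-y)\,dy+R,
\end{align*}
where
$$
R=\int_0^{s-b}\big(\widehat U(y)-u_0\big)k(s-y)\,dy-\int_0^b\big(\widehat U(y)-u_0\big)k(t-y)\,dy.
$$
In both integrals $\|\widehat U(y)-u_0\|\le Ct^\alpha$, and the argument of $k$ is at least $b$.
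The upper limits differ by $|t-s|$.
On the common range the kernels differ by at most $C|t-s|t^{-2-\alpha}$.
Hence $\|R\|\le C|t-s|/t\le C\e$ by \eqref{e:close}.
Since $\bar k(b)=\int_b^tk+\bar k(t)$, inequality \eqref{e:sign} yields
\begin{equation}\label{e:three}
I_1+I_2+a\bar k(t)\le C\e,
\end{equation}
where
\begin{align*}
I_1&=\int_0^b\big(a-\|u(t-z)-\widehat U(s-z)\|\big)k(z)\,dz,\\
I_2&=\int_b^t\big(a-\|u(t-z)-\widehat U(t-z)\|\big)k(z)\,dz.
\end{align*}

\textbf{Step 2: the recent past.}
For $0<z<b$, \eqref{e:past1} gives
\begin{align*}
a-\|u(t-z)-\widehat U(s-z)\|\ge{}&\Psi(t)-\Psi(t-z)\\
&-\big(m(t-z)-m(t)\big)(t-s)^2-m(t-z)S(s-z).
\end{align*}
In this range $m(t-z)-m(t)\le Cm(t)z/t$. By \eqref{e:close},
$$
(t-s)^2\int_0^b\big(m(t-z)-m(t)\big)k(z)\,dz\le C\e^2t^2\,m(t)\,t^{-\alpha}=C\e.
$$
The steps $\tau_1,\dots,\tau_n$ are at most $\delta:=s^{1-1/r}$.
As $s$ is a node, $S(s-z)\le\delta\min\{z,\delta\}$.
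Using $m(t-z)\le4m(t)$ and $(2-\alpha)/r=2\beta$, we obtain
$$
\int_0^bm(t-z)S(s-z)k(z)\,dz\le Cm(t)\delta^{2-\alpha}\le Ct^{\alpha+\beta-2}\,t^{2-\alpha-2\beta}=C\e.
$$
Consequently
$$
I_1\ge\int_0^b\big(\Psi(t)-\Psi(t-z)\big)k(z)\,dz-C\e.
$$

\textbf{Step 3: the remote past.}
We have $a\ge\theta+\Psi(t)$.
Since $1+\alpha-\beta\ge3\alpha/2$, we also have $\int_b^t(t-z)^{\alpha-\beta}k(z)\,dz\le C\e$.
Thus \eqref{e:past2} gives
$$
I_2\ge\int_b^t\big(\Psi(t)-\Psi(t-z)\big)k(z)\,dz-C\e.
$$

\textbf{Step 4: conclusion.}
The term without an integral in \eqref{e:three} is at least $\Psi(t)\bar k(t)$.
It completes the two integrals above to $K[\Psi](t)$.
By \eqref{e:power},
$$
B\,\frac{\Gamma(1+\alpha-\beta)}{\Gamma(1-\beta)}\,\e=K[\Psi](t)\le C\e.
$$
Since $1-\beta\in[\alpha/2,1)$, the quotient of gamma functions has a positive lower bound depending only on $\alpha$.
We reach a contradiction if $B=B(\alpha)$ is large enough.
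\end{proof}

\begin{corollary}[Uniform and graded meshes]\label{c:graded}
Let $t_n=T(n/N)^r$ with $r\ge1$. Then
$$
\|u(t_n)-U_n\|\le CMt_n^\alpha(r/n)^{1-\alpha/2}.
$$
If $r\ge\frac{2-\alpha}{2\alpha}$, the right-hand side is at most $CMT^\alpha(r/N)^{1-\alpha/2}$ for every $n$.
\end{corollary}

\begin{proof}
We have $\tau_n\le rt_n/n$, so \eqref{e:mesh} holds with $\tau=T(r/N)^r$.
For the last assertion, note that $(n/N)^{r\alpha}\le(n/N)^{1-\alpha/2}$.
\end{proof}

This proves Theorem \ref{t:summary} (i).

\section{Existence of solutions}\label{s:exist}
The following result is essentially known from \cite{Gr}.
We include the proof because we need the equation at every positive time, and because Theorem \ref{t:error} makes it short.

\begin{theorem}[Existence]\label{t:exist}
Under (A1) and (A2), problem \eqref{e:main} has exactly one solution.
\end{theorem}

\begin{proof}
Uniqueness follows from Corollary \ref{c:graded}, since $u(T)$ is the limit of $U_N$.

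For $\lambda>0$ let $A_\lambda=(I-J_\lambda)/\lambda$ be the Yosida approximation.
It is $m$-accretive and $\|A_\lambda u_0\|\le M$.
Let $\varrho(t)=-\frac d{dt}E_\alpha(-t^\alpha/\lambda)$, where $E_\alpha$ is the Mittag-Leffler function.
Since $x\mapsto E_\alpha(-x)$ is completely monotone \cite{Po}, we have $\varrho\ge0$ and $\int_0^T\varrho<1$ for every $T$.
This kernel satisfies $\lambda\varrho=g-g*\varrho$, so the identity $y=\varrho*f$ is equivalent to $\lambda y=g*(f-y)$.
In particular, $\varrho*(L+\lambda)=L$.

Consider the map $v\mapsto u_0+\varrho*(J_\lambda v-u_0)$.
It is a contraction on $C([0,T];X)$ for every $T$.
Suppose that $v(0)=u_0$ and that $v$ satisfies \eqref{e:modulus}.
Let $f=J_\lambda v-u_0$ and $f^*=M(L+\lambda)$ for $t>0$, and let both vanish for $t\le0$.
By (A1) and (A2), $\|f(t)-f(s)\|\le f^*(t)-f^*(s)$ for all real $s\le t$.
Convolving with $\varrho$ shows that the image of $v$ again satisfies \eqref{e:modulus}.

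The fixed point $u_\lambda$ therefore satisfies \eqref{e:modulus} and $u_\lambda=u_0-g*A_\lambda u_\lambda$.
By Proposition \ref{p:marchaud}, it is a solution of \eqref{e:main} with $A_\lambda$ in place of $A$.

Fix $T$ and $N$, and let $U_n^\lambda$ be the L1 solution for $A_\lambda$ on the uniform mesh. The formula
$$
(I+\mu A_\lambda)^{-1}=\frac\lambda{\lambda+\mu}I+\frac\mu{\lambda+\mu}J_{\lambda+\mu}
$$
and \eqref{e:resolvent} show that $U^\lambda_N\to U_N$ as $\lambda\to0$.
By Corollary \ref{c:graded},
$$
\limsup_{\lambda,\lambda'\to0}\|u_\lambda(T)-u_{\lambda'}(T)\|\le CMT^\alpha N^{-(1-\alpha/2)}.
$$
As $T$ and $N$ are arbitrary, $u_\lambda$ converges pointwise to a function $u$ satisfying \eqref{e:modulus}.
Dominated convergence gives $K[u_\lambda](t)\to K[u](t)$ for $t>0$. Finally,
$$
-K[u_\lambda](t)=A_\lambda u_\lambda(t)\in AJ_\lambda u_\lambda(t),\qquad J_\lambda u_\lambda(t)=u_\lambda(t)+\lambda K[u_\lambda](t)\to u(t).
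$$
The graph of an $m$-accretive operator is closed, so $-K[u](t)\in Au(t)$.
\end{proof}

Being a limit of nonexpansive maps, $u_0\mapsto u(t)$ is nonexpansive.
It thus extends to the closure of the domain $D(A)$, and the error estimate extends with it.

\begin{corollary}[General initial data]
Assume (A1), \eqref{e:mesh} and $u_0\in\overline{D(A)}$. Then
$$
\|u(t_n)-U_n\|\le C\|u_0-J_\lambda u_0\|,\qquad\lambda=t_n^\alpha(\tau/t_n)^\beta.
$$
\end{corollary}

\begin{proof}
The datum $J_\lambda u_0$ satisfies (A2) with any $M>\|u_0-J_\lambda u_0\|/\lambda$.
Apply Theorem \ref{t:error} to it.
Changing the datum back to $u_0$ costs at most $2\|u_0-J_\lambda u_0\|$.
\end{proof}

\section{Application to viscosity solutions}\label{s:hj}
Let $\T^d=\R^d/\mathbb Z^d$ and $X=C(\T^d)$. We consider
\begin{equation}\label{e:pde}
\partial_t^\alpha u+F(x,u,Du,D^2u)=0\quad\text{in $(0,\infty)\times\T^d$},\qquad u|_{t=0}=u_0.
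\end{equation}
We assume that $F$ is continuous, degenerate elliptic and nondecreasing in $u$, and that it satisfies the structure condition (3.14) of \cite{CIL}.
For a first order operator $F=H(x,u,p)$, that condition follows from
$$
|H(x,u,p)-H(y,u,p)|\le\omega\big(|x-y|(1+|p|)\big)
$$
with a modulus $\omega$, which is the hypothesis of \cite{GN}.

For $v,f\in X$, write $f\in Av$ if $F(x,v,Dv,D^2v)=f$ holds in the viscosity sense.
The equation $v+\lambda F=f$ obeys the comparison principle and has constant sub- and supersolutions.
By Perron's method it has a unique solution, and this solution is a nonexpansive function of $f$; see \cite[Sections 3 and 4]{CIL}.
Thus (A1) holds.

\begin{theorem}[Rate for viscosity solutions]\label{t:visc}
Suppose that $u_0\in C(\T^d)$ satisfies
$$
-M\le F(x,u_0,Du_0,D^2u_0)\le M
$$
in the viscosity sense.
Then the solution $u$ of \eqref{e:main} is a viscosity solution of \eqref{e:pde}.
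On any mesh satisfying \eqref{e:mesh}, the L1 scheme obeys \eqref{e:error} in the maximum norm.
\end{theorem}

\begin{proof}
The functions $u_0-\lambda M$ and $u_0+\lambda M$ are a subsolution and a supersolution of $v+\lambda F=u_0$.
This gives (A2), and hence \eqref{e:error}.

For each $t>0$, the function $u(t,\cdot)$ is a viscosity solution of $F=-K[u](t,\cdot)$.
If $u-\phi$ has a maximum at $(t,x)$ for a test function $\phi$, we freeze $t$ and obtain
$$
K[u](t,x)+F\big(x,u(t,x),D\phi(t,x),D^2\phi(t,x)\big)\le0,
$$
with an absolutely convergent integral. The reverse inequality holds at a minimum.
These two inequalities characterize viscosity solutions; see \cite[Lemma 2.9]{GN}, and \cite{Na} for the second order case.
\end{proof}

The hypothesis on $u_0$ holds if $u_0\in C^2$.
For first order equations Lipschitz continuity suffices, and $u$ is then the only viscosity solution by \cite[Theorem 3.1]{GN}.

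We next discretize in space as well.
Let $F=H(x,p)$ with
\begin{equation}\label{e:Hlip}
|H(x,p)-H(y,q)|\le\kappa\big(|x-y|+|p-q|\big).
\end{equation}
For $h\in(0,1]$, let $D_h$ and $\Delta_h$ be the centered difference gradient and Laplacian.
The Lax-Friedrichs operator is
$$
A_hv=H(x,D_hv)-\tfrac12\kappa h\Delta_hv.
$$

\begin{theorem}[Full discretization]
Assume \eqref{e:Hlip} and let $u_0$ be Lipschitz continuous.
Let $U_n^h$ be the L1 solution for $A_h$ on the graded mesh of Theorem \ref{t:summary} (i). Then
$$
\max_n\|u(t_n)-U_n^h\|_\infty\le C\big(h^{1/2}+N^{-(1-\alpha/2)}\big),
$$
where $C$ is independent of $h$ and $N$.
\end{theorem}

\begin{proof}
The map $I-\frac h{\kappa d}A_h$ preserves order and commutes with the addition of constants.
It is therefore nonexpansive, and $A_h$ is $m$-accretive.
Also
$$
\|A_hu_0\|\le\|H(\cdot,0)\|+2\kappa d\lip u_0.
$$
Let $u^h$ solve \eqref{e:main} with $A_h$ in place of $A$.
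By Corollary \ref{c:graded}, it suffices to show that $|u-u^h|\le C\delta$ on $[0,T]\times\T^d$, where $\delta=h^{1/2}$.

We argue as in \cite{CLi}.
By \cite[Lemma 6.1]{GN}, the functions $u(t,\cdot)$ with $0\le t\le T$ have a common Lipschitz constant $\ell$.
Suppose that
$$
u(t,x)-u^h(t,y)-\frac{|x-y|^2}{2\delta}-B\delta\big(1+L(t)\big)
$$
has a positive maximum over $[0,T]\times\R^d\times\R^d$ at $(t,x,y)$.
Comparison with the value at $(t,y,y)$ gives $|x-y|\le2\ell\delta$.
Hence $t>0$ if $B>2\ell^2$.

Maximality in time gives $K[u](t,x)-K[u^h](t,y)\ge B\delta$.
With $p=(x-y)/\delta$, maximality in $x$ gives $K[u](t,x)\le-H(x,p)$.
Maximality in $y$ and the monotonicity of $A_h$ give
$$
-K[u^h](t,y)=A_hu^h(t,y)\le H(y,p)+\tfrac12\kappa d\delta.
$$
Thus $B\le2\kappa\ell+\kappa d/2$, which is false for large $B$.
This proves $u-u^h\le C\delta$. The other bound is symmetric.
\end{proof}

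\section{An order barrier}\label{s:barrier}
In this section we allow $\alpha\in(0,1]$.
For $\alpha=1$ we set $g=1$, $L(t)=t_+$ and $K=\partial_t$, and $u$ is the usual viscosity solution.

\begin{theorem}[Order barrier]\label{t:barrier}
There is $c=c(\alpha)>0$ with the following property.
For every $T>0$, $N\ge1$ and $N$-stage method, there is a bounded smooth Hamiltonian $H:\T^1\times\R\to\R$, with bounded first derivatives and $|H(x,0)|\le1$, such that \eqref{e:method} with $u_0=0$ has a solution satisfying
$$
u(T,0)-U^*(0)\ge cT^\alpha N^{-(1-\alpha/2)}.
$$
Here $u$ solves $\partial_t^\alpha u+H(x,u_x)=0$ with $u|_{t=0}=0$.
If $(a_{nj})$ is lower triangular with nonnegative diagonal, then \eqref{e:method} has no other solution.
\end{theorem}

By Theorem \ref{t:visc}, this contains Theorem \ref{t:summary} (ii).
We may assume that $T=1$.
Indeed, the general case follows on replacing $u$, $H$, $a_{nj}$ and $b_j$ by $T^\alpha u(t/T,x)$, $H(x,T^{-\alpha}p)$, $T^\alpha a_{nj}$ and $T^\alpha b_j$.

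We first define the Hamiltonian.
Fix $V,\zeta\in C^\infty(\T^1)$ such that
\begin{itemize}
\item $|V|\le1$, and $V(x)=x$ on $[-\frac14,\frac14]$;
\item $0\le\zeta\le1$, $\zeta=1$ on $[-\frac18,\frac18]$, and $\zeta$ is supported in $[-\frac14,\frac14]+\mathbb Z$.
\end{itemize}
Put
$$
p_n=\sum_{j=1}^Na_{nj},\qquad\Lambda=\{0,p_1,\dots,p_N\},\qquad h=\frac1{48\,\Gamma(\alpha)N}<1.
$$
Let $\varphi$ be the mollification, at scale $h$, of the indicator function of $\{p:\operatorname{dist}(p,\Lambda)>2h\}$. Then
\begin{equation}\label{e:phi}
0\le\varphi\le1,\quad\varphi=0\text{ on }\Lambda,\quad|\{\varphi<1\}|\le12hN,\quad|\varphi^{(j)}|\le Ch^{-j}\ (j=1,2).
\end{equation}
With a small constant $c_1=c_1(\alpha)$ to be chosen, we set
\begin{equation}\label{e:H}
H(x,p)=-V(x)-\e\zeta(x)\varphi(p),\qquad\e=c_1h^{1-\alpha/2}.
\end{equation}

To construct a subsolution, fix $\chi\in C^\infty(\R;[0,1])$ with $\chi=0$ on $(-\infty,\frac14]$ and $\chi=1$ on $[\frac12,\infty)$.
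For $t\le1$ and $q\in\R$ define
$$
\Theta(t,q)=\int_0^\infty g(z)\,\chi(t-z)\,\varphi\big(L(t-z)+q\big)\,dz.
$$
This function is smooth and vanishes for $t\le\frac14$. It satisfies $0\le\Theta\le L(1)\le2$ and
\begin{equation}\label{e:KTheta}
K[\Theta(\cdot,q)](t)=\chi(t)\varphi\big(L(t)+q\big).
\end{equation}

\begin{lemma}[Bounds for $\Theta$]\label{l:theta}
Let $c_0=1/(4\Gamma(\alpha))$. For all $t\le1$ and $q\in\R$,
$$
\Theta(1,q)\ge c_0,\qquad|\Theta_q|\le Ch^{\alpha-1},\qquad|\Theta_{qq}|+|\Theta_{qt}|\le Ch^{\alpha-2}.
$$
\end{lemma}

\begin{proof}
On $(0,1]$ we have $L'=g\ge1/\Gamma(\alpha)$.
By \eqref{e:phi}, the set of $y\in[\frac12,1]$ with $\varphi(L(y)+q)<1$ has measure at most $12hN\Gamma(\alpha)=\frac14$.
Integrating over the rest of $[\frac12,1]$ gives the first bound.

Next let $f\in C^1((-\infty,1])$ vanish on $(-\infty,0]$, with $|f|\le a$ and $|f'|\le a/h$.
We split $\int_0^\infty g(z)f'(t-z)\,dz$ at $z=h$ and integrate by parts over $(h,\infty)$. This gives
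\begin{equation}\label{e:osc}
|(g*f')(t)|\le aL(h)/h+2ag(h)\le Cah^{\alpha-1}.
\end{equation}
The function $\omega=\chi/g$, extended by zero, is smooth. For $j=0,1$,
$$
\chi\,\varphi^{(j+1)}(L+q)=\big(\omega\,\varphi^{(j)}(L+q)\big)'-\omega'\varphi^{(j)}(L+q).
$$
Applying \eqref{e:osc} with $a=Ch^{-j}$, we find
$$
|\partial_q^{j+1}\Theta|\le Ch^{\alpha-1-j}+Ch^{-j}\le Ch^{\alpha-1-j}.
$$
Finally, $\Theta_{qt}=g*f'$ with $f=\chi\,\varphi'(L+q)$, and \eqref{e:osc} applies with $a=C/h$.
\end{proof}

\begin{lemma}[A subsolution]\label{l:sub}
If $c_1$ is small enough, there is a continuous function $w$ on $[0,1]\times[-\frac18,\frac18]$, smooth for $t>0$, such that
\begin{itemize}
\item[(i)] $K[w]+H(x,w_x)<0$ for $0<t\le1$;
\item[(ii)] $w(t,x)\le xL(t)$ if $t=0$ or $|x|=\frac18$;
\item[(iii)] $w(1,0)\ge c_0\e/2$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mu=256\e$ and
$$
E(t,x,q)=xq+\frac{q^2}{2\mu}+\e\Theta(t,q),\qquad G(t,x)=\min_{q\in\R}E(t,x,q).
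$$
Since $\e^2h^{\alpha-2}=c_1^2$, Lemma \ref{l:theta} gives
$$
E_{qq}\ge\frac1\mu\big(1-Cc_1^2\big)\ge\frac1{2\mu}
$$
for small $c_1$.
So the minimizer $q(t,x)$ is unique and smooth, and $G_x=q(t,x)$.
We define
$$
w(t,x)=xL(t)+G(t,x)-\tfrac14c_0\e L(t).
$$

The choice $q=-\mu x$ shows that $G(0,x)\le0$ and that $G\le-\mu/128+2\e=0$ for $|x|=\frac18$.
This proves (ii).
Property (iii) follows from $G(1,0)\ge c_0\e$ and $L(1)\le2$.

To prove (i), fix $(t,x)$ and let $q=q(t,x)$. Then $w_x(t,x)=L(t)+q$ and $E_q(t,x,q)=0$.
Suppose first that $\alpha<1$.
For $z>0$, the uniform convexity of $E(t-z,x,\cdot)$ gives
\begin{align*}
G(t-z,x)&\ge E(t-z,x,q)-\mu\,|E_q(t-z,x,q)|^2\\
&=E(t-z,x,q)-\mu\e^2\,|\Theta_q(t-z,q)-\Theta_q(t,q)|^2.
\end{align*}
By Lemma \ref{l:theta},
$$
|\Theta_q(t-z,q)-\Theta_q(t,q)|\le Ch^{\alpha-1}\min\{1,z/h\}.
$$
Moreover, $\int_0^\infty\min\{1,z/h\}^2k(z)\,dz\le Ch^{-\alpha}$.
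Together with \eqref{e:KTheta}, this yields
\begin{equation}\label{e:KG}
K[G](t,x)\le\e\chi(t)\varphi\big(L(t)+q\big)+C\e^3h^{\alpha-2}\le\e\varphi(w_x)+Cc_1^2\e.
\end{equation}
If $\alpha=1$, then $G_t=\e\Theta_t(t,q)$, and \eqref{e:KG} follows directly from \eqref{e:KTheta}.

For $|x|\le\frac18$ we have $H(x,p)=-x-\e\varphi(p)$. Since $K[L]=1$,
$$
K[w]+H(x,w_x)\le\big(Cc_1^2-\tfrac14c_0\big)\e,
$$
which is negative for small $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:barrier}]
Take $H$ from \eqref{e:H}. Since $\varphi(0)=0$, we have $|H(x,0)|\le1$.

We first solve \eqref{e:method}.
On the support of $\zeta$, the smooth function $p_nV$ has derivative $p_n\in\Lambda$.
Hence $H(x,p_nV')=-V$ everywhere, and
$$
U_n=p_nV,\qquad W_n=-V\qquad(1\le n\le N)
$$
is a solution.
The output $U^*=(\sum_jb_j)V$ vanishes at $x=0$.
In the triangular case, uniqueness follows by induction on $n$.
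If $a_{nn}>0$, the stage is determined by the resolvent.
If $a_{nn}=0$, we use that $A$ is single-valued at smooth functions.

It remains to bound $u(1,0)$ from below.
Let $v$ be either $w$ on $[0,1]\times[-\frac18,\frac18]$, or $L(t)(V(x)-\eta)$ with $\eta>0$ on $[0,1]\times\T^1$.
In both cases $K[v]+H(x,v_x)<0$ for $t>0$; in the second case this is because $\zeta\varphi\ge0$.

We claim that $v-u$ cannot attain its maximum at a point $(t,x)$ with $t>0$ and $x$ interior.
For $\alpha<1$, \eqref{e:K} would give $K[v](t,x)\ge K[u](t,x)$ at such a point.
The supersolution property of $u(t,\cdot)$ would give $K[u](t,x)+H(x,v_x(t,x))\ge0$.
These inequalities contradict $K[v]+H(x,v_x)<0$.
For $\alpha=1$, the claim is the usual supersolution property, which remains valid at the final time.

The second choice of $v$ now gives $u\ge L(t)V(x)$, on letting $\eta\to0$.
By Lemma \ref{l:sub} (ii), we therefore have $w\le u$ if $t=0$ or $|x|=\frac18$.
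The first choice of $v$ then gives $w\le u$ on $[0,1]\times[-\frac18,\frac18]$.
By Lemma \ref{l:sub} (iii),
$$
u(1,0)-U^*(0)\ge\tfrac12c_0c_1h^{1-\alpha/2}=c(\alpha)N^{-(1-\alpha/2)}.\qedhere
$$
\end{proof}

\begin{remark}
(i) Let $\alpha<1$.
Theorem \ref{t:barrier} with $(t_n,n)$ in place of $(T,N)$ shows that Corollary \ref{c:graded} is sharp at every node, up to a constant depending on $\alpha$ and $r$.
In particular, on uniform meshes the worst case of $\max_n\|u(t_n)-U_n\|$ is comparable to $MT^\alpha N^{-\min\{\alpha,\,1-\alpha/2\}}$.

(ii) Choosing the coefficients of a triangular method adaptively does not help.
Run the method for the Hamiltonian $-V$, and build $H$ from the coefficients it selects.
For $H$ the method receives the same $U_n$ and $W_n$, so it makes the same choices.

(iii) One operator can serve for all $N$.
Suppose that, for each $N$, a triangular $N$-stage method with positive diagonal is given, and let $A_N$ be the corresponding operator in Theorem \ref{t:barrier}.
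The product of the $A_N$ on $\ell^\infty(\mathbb N;C(\T^1))$ satisfies (A1) and (A2) with $u_0=0$ and $M=1$.
For this operator the error is at least $cT^\alpha N^{-(1-\alpha/2)}$ for every $N$.
\end{remark}

\end{document}
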